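\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par\noindent{\sc Proof:}~}{\hfill\rule{6pt}{6pt}\par\smallskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GDC}{\mathsf{GDC}}
\newcommand{\LOW}{\mathsf{GDC}_{<\omega_1}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\HB}{\mathsf{HB}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\gen}{\mathbf{g}}
\newcommand{\crit}{\rightsquigarrow}
\newcommand{\pres}[1]{\langle #1\rangle}

\title{On the group-theoretic structure of\\ Boolean choice principles}
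\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brede and Herbelin's scheme $\GDC_{ABT}$ asks for a function from $A$ to
$B$ obeying a filter $T$ on its finite parts. For $B=\Bool$ and
unrestricted $T$, it is the Boolean Prime Ideal Theorem. We study how its
strength depends on $T$, for a class of \emph{local} principles. The class
contains finite choice, the ordering and order extension principles, the
Hahn--Banach theorem, and compactness for every finite constraint
satisfaction problem, with or without promise. A permutation group
\emph{solves} such a principle if invariant instances have invariant
solutions. We prove that:
\begin{itemize}
\item every permutation group yields a model of $\ZF$ in which a local
principle holds exactly when some open subgroup solves it;
\item conversely, if $P$ holds and $Q$ fails in a model of set theory,
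with or without atoms, then either Boolean $\GDC$ already fails on a
domain of countable rank, or some closed subgroup of $\Sym(\N)$ solves $P$
while none of its open subgroups solves $Q$.
\end{itemize}

Above countable rank, the implications between local principles are
therefore given by a criterion on groups, as they are for finite choice by
the Mostowski--Gauntt theorem. With no assumption on countable ranks,
$\ZF$ and $\ZFA$ prove the same implications from a local principle to the
Boolean Prime Ideal Theorem, or to compactness for a finite constraint
satisfaction problem.
\end{abstract}

\section{Introduction}

\subsection{The strength of a choice principle as a function of its filter}

A choice principle can be described by a domain $A$, a codomain $B$, and a
filter $T$ saying which finite parts of a function are acceptable. The
scheme $\GDC_{ABT}$ of Brede and Herbelin~\cite{BH} passes from
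indefinitely extensible finite parts to a total function. They recover
dependent choice by restricting $A$ to $\N$, and the Boolean Prime Ideal
Theorem $\BPI$ by restricting $B$ to the two-element set $\Bool$.

Restricting $T$ produces many more strengths, even when $B=\Bool$.
Consider the statement that a graph is $k$-colourable as soon as its
finite subgraphs are. For $k=2$ it amounts to choice from pairs. For $k=3$
it is equivalent to $\BPI$, by a theorem of L\"auchli~\cite{Lauchli}. The
ordering principle, the order extension principle and the Hahn--Banach
theorem correspond to other families of filters. So does every finite
constraint satisfaction problem~\cite{RTW}. K\'atay, T\'oth and
Vidny\'anszky~\cite{KTV} showed that the problems which give $\BPI$ are
those on the hard side of the constraint satisfaction dichotomy. Further
equivalences and separations are due to Bodor~\cite{Bodor} and to Li,
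Shan, Snodgrass, Thornton and Zhou~\cite{LSSTZ}.

We look for a general law deciding which of these principles imply which.

\subsection{Symmetry as the obstacle to choice}

For the axioms $\AC_n$ of choice from $n$-element sets, such a law is
known. By work of Mostowski~\cite{Mostowski} and Gauntt
(see~\cite[Ch.~7]{Jech}), $\AC_{n_1},\dots,\AC_{n_k}$ imply $\AC_n$ exactly
when every finite group acting on $n$ points without a fixed point has a
subgroup acting on some $n_i$ points without a fixed point.

Groups also govern other principles in permutation models. In particular,
Blass~\cite{Blass86,Blass11} characterised the permutation models of
$\BPI$ by a Ramsey property, which is a form of extreme amenability. Two
difficulties separate such results from a general law.

The first is that permutation models have atoms. The Jech--Sochor theorem
\cite[Ch.~6]{Jech} moves a counterexample to $\ZF$, but it does not
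preserve a hypothesis about all sets. Some hypotheses cannot be preserved:
multiple choice implies choice in $\ZF$, and not in $\ZFA$. Transfer has
thus been proved one hypothesis at a time, notably by Halpern and
L\'evy~\cite{HL}, Pincus~\cite{Pincus72,Pincus74}, and Felgner and
Truss~\cite{FT}.

The second is that an implication might fail in some model of $\ZF$
although no group refutes it. A transitive model of $\ZF$ has no
non-trivial automorphism, so a group cannot simply be read off from it.

\subsection{Methodology and summary}

Section~\ref{sec:local} defines local principles, and a relation
$P\crit Q$ between them which refers only to closed subgroups of
$\Sym(\N)$.

Section~\ref{sec:transfer} removes the first difficulty for all local
principles at once. The model is of the kind used by Jech, Sochor and
Pincus. The new step is to unfold an arbitrary instance of that model into
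a larger instance, which carries an actual group action and lies in a
submodel satisfying $\BPI$.

Section~\ref{sec:extract} addresses the second difficulty by extracting a
group from an arbitrary model. It combines a back-and-forth analysis with
a stabilisation argument in the spirit of Morley's omitting types
theorem~\cite{Morley}. The extraction succeeds unless the counterexample
reduces to a problem of countable rank. This exception appears as a
hypothesis in Theorem~\ref{thm:main}, and is not needed as one in
Theorem~\ref{thm:atoms}.

Section~\ref{sec:impl} draws the consequences, which
Table~\ref{table:summary} lists.

\begin{table}
\caption{Summary of the results}\label{table:summary}
\renewcommand*{\arraystretch}{1.4}
\centering
\begin{tabular}{|p{0.7cm}|p{3.5cm}|p{3.2cm}|}
\hline
{\it ref.} & \hfil{\it set theory} & \hfil{\it groups}\\
\hline
& \multicolumn{2}{c|}{\em arbitrary local principles}\\
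\cline{2-3}
Th.~\ref{thm:transfer} & $P$ holds in the model built from $G$ &
$G$ virtually solves $P$\\
Th.~\ref{thm:main} & $\ZF+\LOW+P\vdash Q$ & $\ZF\vdash P\crit Q$\\
\cline{2-3}
& \multicolumn{2}{c|}{\em finite templates}\\
\cline{2-3}
Th.~\ref{thm:atoms} & \multicolumn{2}{c|}{$\ZF+P\vdash\K(D)$ \ iff \
$\ZFA+P\vdash\K(D)$}\\
Th.~\ref{thm:product} & $Q$ holds in one fixed model of $\K(D)$ &
$\K(D)\crit Q$\\
Th.~\ref{thm:hb} & \multicolumn{2}{c|}{$\HB\crit\K(D,D')$ \ iff \ the basic
linear program works}\\
\hline
\end{tabular}
\end{table}

\section{Local principles and their invariant form}
\label{sec:local}

\subsection{Metatheory}

We reason classically, so that $\GDC$ and its dual, generalised bar
induction, need not be distinguished. Unless stated otherwise we work in
$\ZFA$, which allows atoms but does not require them. We write $V_\alpha$
for the cumulative hierarchy of pure sets and $X^*$ for the set of finite
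tuples from $X$.

A set of propositional clauses with variables in $A$ defines a filter $T$,
made of the finite assignments which falsify no clause. A choice function
for $T$ is a satisfying assignment. The filter is approximable in the
sense of~\cite{BH} iff every finite set of the clauses is satisfiable,
because a finite assignment compatible with every finite set of clauses
can be extended to one more variable. In that case we call the set of
clauses \emph{approximable}.

Thus $\GDC_{A\Bool}$ says that approximable sets of clauses on $A$ are
satisfiable. It is provable when $A$ is well-orderable, and its validity
for all $A$ is $\BPI$. We write $\LOW$ for its restriction to the domains
$V_\alpha$ with $\alpha<\omega_1$.

\subsection{Local principles}

Signatures are relational, with positive arities and with symbols taken
from $\N$. A \emph{fact} of a structure is an atomic statement true in it,
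and a \emph{homomorphism} is a map preserving facts. A structure is
\emph{connected} if it is non-empty and is not the disjoint union of two
non-empty structures.

A \emph{local principle} $P$ is given by:
\begin{itemize}
\item an input signature and an output signature;
\item a set of \emph{obstructions}, which are finite connected input
structures with finitely many facts;
\item a set of \emph{rules}
$$\forall\bar x\,(\alpha_1\land\dots\land\alpha_m\Rightarrow
\lambda_1\lor\dots\lor\lambda_n),$$
where $\bar x$ is non-empty, the $\alpha_i$ are atomic input formulae and
the $\lambda_j$ are output literals. Equality does not occur.
\end{itemize}
The format of rules is that of Feder and Vardi's monotone SNP without
inequality~\cite{FV}.

An \emph{instance} is an input structure which receives no homomorphism
from an obstruction. A \emph{solution} of an input structure $X$ is an
interpretation of the output symbols on $X$ satisfying the rules. As a
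statement, $P$ says that every instance has a solution.

Each way of making the premises of a rule true in $X$ gives a clause,
whose variables are atomic output statements $U(\bar y)$. We call these
the \emph{clauses of $X$}. In the examples below the clauses of an
instance are always approximable, so that $P$ is $\GDC_{A\Bool T}$
restricted to a family of filters.

The following is immediate from the definitions.

\begin{prop}\label{prop:basic}
A disjoint union of instances is an instance. If $Y\to Z$ is a
homomorphism, every solution of $Z$ pulls back to a solution of
$Y$.\hfill$\Box$
\end{prop}

\subsection{Examples}

\emph{Finite templates.} Let $D$ and $D'$ be non-empty finite structures
in the same finite signature, with a homomorphism $D\to D'$. The principle
$\K(D,D')$ says that a structure maps to $D'$ if all its finite
substructures map to $D$. The obstructions are the finite connected
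structures which do not map to $D$. There is one unary output symbol for
each element of $D'$, and the rules say that these describe a
homomorphism. We write $\K(D)$ for $\K(D,D)$. For $D$ the triangle,
$\K(D)$ is equivalent to $\BPI$~\cite{Lauchli}.

\emph{Finite choice and orderings.} Take a binary input symbol $N$, read
as ``distinct'', and the obstruction $N(x,x)$. Rules selecting one member
of each $N$-clique of size $n$, independently of the order in which it is
listed, give $\AC_n$. Rules saying that $\prec$ is a strict partial order
which compares $N$-related elements give the ordering principle. For the
order extension principle, add an input symbol $<$, its directed cycles as
obstructions, and the rule $x<y\Rightarrow x\prec y$.

\emph{The Hahn--Banach theorem.} Take input symbols $\mathit{One}$ and
$\mathit{Sum}$. A \emph{valuation} is a map $v$ to $[0,1]$ such that
$\mathit{One}(x)$ implies $v(x)=1$ and $\mathit{Sum}(x,y,z)$ implies
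$v(x)+v(y)=v(z)$. The obstructions are the finite connected structures
without a valuation. Unary output symbols $U_q$, for rational $q$, code
$v(x)=\sup\{q:U_q(x)\}$. The conditions on $v$ become rules such as
$$\mathit{Sum}(x,y,z)\Rightarrow\neg U_q(x)\lor\neg U_r(y)\lor U_s(z)
\qquad(s<q+r).$$
We call this principle $\HB$. It provides a finitely additive probability
measure on every non-trivial Boolean algebra, which is equivalent to the
Hahn--Banach theorem~\cite{Lux}. Conversely, on the vector space with
basis an instance $X$, let $p(\sum a_xx)$ be the infimum, over finite
substructures containing the support, of the maximum of $\sum a_xv(x)$
over their valuations. Then $p$ is sublinear, and a linear form below $p$
restricts to a valuation of $X$.

\subsection{Solving a principle invariantly}

Let $G$ be a group of permutations of a set $A$. For finite
$F\subseteq A$, let $G_F$ be the pointwise stabiliser of $F$. A subgroup
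is \emph{open} if it contains some $G_F$. A \emph{$G$-instance} is an
instance on which $G$ acts by automorphisms, with open stabilisers.

Given a function $c$ on $X^*$, we say that $X$ is \emph{approximable
modulo $c$} if its clauses are approximable after identifying the
variables $U(\bar x)$ and $U(\bar y)$ whenever $c(\bar x)=c(\bar y)$.
Table~\ref{table:defs} applies this to the function sending a tuple to its
orbit. For a countable $G$-instance, or for any $G$-instance under $\BPI$,
approximability modulo orbits means the existence of a $G$-invariant
solution.

\begin{table}
\caption{Invariant concepts}\label{table:defs}
\renewcommand*{\arraystretch}{1.4}
\centering
\begin{tabular}{|p{2.6cm}|p{5.2cm}|}
\hline
$G$ solves $P$ & every $G$-instance of $P$ is approximable modulo orbits\\
\hline
$G$ virtually solves $P$ & some open subgroup of $G$ solves $P$\\
\hline
$P\crit Q$ & every closed subgroup of $\Sym(\N)$ which solves $P$
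virtually solves $Q$\\
\hline
\end{tabular}
\end{table}

The next argument follows Blass's treatment of $\BPI$~\cite{Blass86}.

\begin{prop}\label{prop:open}
If $G$ solves $P$, so does every open subgroup. Assuming choice, if $G$
does not virtually solve $P$, then some $G$-instance has no solution
invariant under an open subgroup.
\end{prop}

\begin{pf}
Let $H$ be open and let $Z$ be an $H$-instance. The induced structure
$G\times_HZ$ is a disjoint union of copies of $Z$, hence a $G$-instance.
It contains $Z$ as an $H$-invariant substructure, which gives the first
claim. For the second, choose for each open $H$ an $H$-instance $Z_H$
without an invariant solution, and take the disjoint union of the
$G\times_HZ_H$.
\end{pf}

\subsection{A finitary reading}

We need to recognise the groups solving $P$ from finite data. A
\emph{token} over a set $F$ is a pair $(k,\bar a)$ in $\N\times F^*$. An
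\emph{item} is an equation between two tokens, or an input symbol applied
to tokens. A set $\Delta$ of items presents a structure
$\pres{\Delta}_F$. Its elements are the tokens over $F$, modulo the
equivalence relation generated by the equations of $\Delta$. Its facts are
the other items of $\Delta$. A \emph{diagram} is a finite set of items.

A \emph{pseudogroup} on $F$ is a set $\Pi$ of finite partial injections of
$F$ which contains the finite partial identities and is closed under
inverse and composition. It acts partially on tokens and items, through
their entries in $F$. Let $\Pi\Delta$ be the set of images of the items of
$\Delta$. We call a diagram $\Delta$:
\begin{itemize}
\item \emph{$\Pi$-obstructed} if $\pres{\Pi\Delta}_F$ is not an instance;
\item \emph{$\Pi$-unsolvable} if $\pres{\Delta}_F$ has no solution which
gives the same value to $U(\bar t)$ and $U(\pi\bar t)$, for all tuples
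$\bar t$ of tokens and all $\pi\in\Pi$ defined on them.
\end{itemize}
Both properties persist when $F$ and $\Pi$ grow. For countable $F$, each
has a finite witness. For the second this is propositional compactness.

\begin{prop}\label{prop:diagram}
Let $A$ be countable, and let $\Pi$ be the set of finite restrictions of
elements of $G$. Then $G$ solves $P$ iff every $\Pi$-unsolvable diagram
over $A$ is $\Pi$-obstructed.
\end{prop}

\begin{pf}
From left to right, if $\Delta$ is not obstructed then
$\pres{\Pi\Delta}_A$ is a countable $G$-instance. An invariant solution
pulls back to $\pres{\Delta}_A$, so $\Delta$ is not unsolvable.

From right to left, let $Z$ be a $G$-instance, and suppose that a finite
set of its clauses is unsatisfiable modulo orbits. Let $z_1,\dots,z_n$ be
the elements used to instantiate the rules. For each $k$, choose a tuple
$\bar a_k$ whose pointwise stabiliser fixes $z_k$, and put
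$t_k=(k,\bar a_k)$.

Put in $\Delta$ the premises of these clauses, with $t_k$ in place of
$z_k$. Next, for each pair $\bar z,\bar z'$ of tuples occurring in the
clauses and lying in the same orbit, choose $g$ with $g\bar z=\bar z'$.
Put in $\Delta$ the equation $gt_k=t_l$ whenever $z_k$ occurs in $\bar z$
and $gz_k=z_l$. The diagram $\Delta$ is $\Pi$-unsolvable, hence
$\Pi$-obstructed.

The assignment $gt_k\mapsto gz_k$ is well defined, and it makes all items
of $\Pi\Delta$ true in $Z$. Sending the remaining tokens to $z_1$, we get
a homomorphism $\pres{\Pi\Delta}_A\to Z$. So an obstruction maps to $Z$, a
contradiction.
\end{pf}

Closed subgroups of $\Sym(\N)$ correspond to the pseudogroups on $\N$ in
which every map can be extended to any given point. By
Prop.~\ref{prop:open} and~\ref{prop:diagram}, solving and virtually
solving are arithmetical properties of the pseudogroup. Hence $P\crit Q$
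is a $\Pi^1_1$ statement about $P$ and $Q$.

\section{From a group to a model of $\ZF$}
\label{sec:transfer}

In this section we work in a ground model $V$ of $\ZFC$. We fix a group
$G$ of permutations of a set $A$, and an ordinal $\lambda$. Elements of
$A$ are called \emph{atoms}, although they are ordinary sets.

Adding to $A$ a set on which $G$ acts with open stabilisers does not
change the open subgroups. So we may assume that $A$ is non-empty. We may
also assume that, for each local principle which $G$ does not virtually
solve, $A$ contains an instance as in Prop.~\ref{prop:open}.

\subsection{Two symmetric extensions}

Let $\kappa$ be a regular uncountable cardinal above $|A|$ and
$|V_\lambda|$. Put $I=A\times\N$ and $\at(a,n)=a$. The sets
$\{a\}\times\N$ are the \emph{fibres}. We force with finite partial
functions from $I$ to $2^{<\kappa}$, ordered by extension in each
coordinate. A generic filter $\gen$ gives distinct sequences
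$c_i\in2^\kappa$, whose proper initial segments are in $V$. We put
$$C=\{c_i:i\in I\},\qquad C_a=\{c_i:\at(i)=a\}.$$
By genericity, each $u\in2^{<\kappa}$ of $V$ has infinitely many
extensions in each $C_a$.

Let $\mathcal G$ be the group of permutations $\pi$ of $I$ which permute
the fibres according to some $\bar\pi\in G$. A finite $E\subseteq I$
\emph{supports} a name if every $\pi\in\mathcal G$ fixing $E$ pointwise
fixes the name. Let $M$ be the symmetric extension given by the
hereditarily finitely supported names. It is a model of
$\ZF$~\cite[Ch.~5]{Jech}.

Let $N$ be the symmetric extension defined in the same way from the group
of finitary permutations of $I$. We use the following form of the
Halpern--L\'evy theorem~\cite{HL}, due to Stefanovi\'c~\cite{Stef}. See
Ransom~\cite{Ransom} for this formulation and another proof.

\begin{quote}\em
Over a model of $\ZFC$, let $\mathbb Q$ be any forcing and $I$ any
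infinite set. The symmetric extension given by the finite support product
of $I$ copies of $\mathbb Q$, the finitary permutations of $I$ and finite
supports satisfies $\BPI$.
\end{quote}

Thus $N$ satisfies $\BPI$. It includes $V$, and it contains $C$ and each
$c_i$. Any permutation of $I$ agrees with a finitary one on a given finite
set. By induction on names, a hereditarily symmetric name for $N$ is
therefore fixed by every permutation which fixes its support pointwise. So
$N\subseteq M$.

The next two propositions are standard.

\begin{prop}\label{prop:restrict}
Suppose that the names in $\varphi$ are fixed by all permutations of $I$
which preserve each fibre and fix the finite set $E$ pointwise. If
$p\Vdash\varphi$, then $p\res E\Vdash\varphi$.
\end{prop}

\begin{pf}
Let $q$ extend $p\res E$. Some permutation $\pi$ of this kind moves
$\dom(p)\setminus E$ outside $\dom(q)$. Then $\pi p$ forces $\varphi$ and
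is compatible with $q$.
\end{pf}

\begin{prop}\label{prop:small}
The model $M$ has no new subsets of ground model sets of size less than
$\kappa$. A countable sequence of relations on $\{C_a:a\in A\}$ belongs to
$M$ iff it is the image under $a\mapsto C_a$ of a sequence in $V$
invariant under an open subgroup.
\end{prop}

\begin{pf}
Let $E$ support a name for the subset, or for the sequence. Check names
and the canonical names for the $C_a$ are fixed by permutations preserving
each fibre. By Prop.~\ref{prop:restrict}, each membership statement is
decided by a condition of $\gen$ with domain in $E$. So the subset, or the
corresponding sequence of relations on $A$, lies in $V[c_i:i\in E]$. This
is a $\kappa$-closed extension, so the object lies in $V$.

If $h\in G$ fixes $\at[E]$ pointwise, then $(a,n)\mapsto(ha,n)$ fixes the
name and those conditions. So the relations on $A$ are $h$-invariant.
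Conversely, the canonical name for the image of a $G_F$-invariant sequence
is supported by $F\times\{0\}$.
\end{pf}

\subsection{Unfolding an instance}

Suppose now that $G$ virtually solves $P$, and let $Y\in M$ be an instance
of $P$, of any rank. Let $E_0$ support a name $\dot Y$ for it. Enlarging
$E_0$, we may assume by Prop.~\ref{prop:open} that $H=G_{\at[E_0]}$ solves
$P$. Let $\mathcal G_0$ be the pointwise stabiliser of $E_0$ in
$\mathcal G$, and let $J=I\setminus E_0$. The map $\pi\mapsto\bar\pi$
sends $\mathcal G_0$ onto $H$.

The group $H$ does not act on $Y$, since each $c_i$ is attached to one
particular atom. We therefore build a larger structure, in which every
member of $C$ may be attached to every atom.

Fix a rank below which all elements of $Y$ have hereditarily symmetric
names. A \emph{term} is a pair $t=(\tau,\bar\imath)$, where $\tau$ is a
hereditarily symmetric name below that rank, and $\bar\imath$ is a tuple
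of distinct elements of $J$ which together with $E_0$ supports $\tau$. The
\emph{sort} of $t$ is the $H$-orbit of the tuple $\at(\bar\imath)$.

Let $\bar\jmath$ be a tuple of distinct elements of $J$ with
$\at(\bar\jmath)$ in the sort of $t$. Some $\pi\in\mathcal G_0$ sends
$\bar\imath$ to $\bar\jmath$, and we put $t[\bar\jmath]=\pi\tau$. This name
does not depend on $\pi$, and it is supported by $E_0$ and $\bar\jmath$.
Moreover $\pi(t[\bar\jmath])=t[\pi\bar\jmath]$ for all
$\pi\in\mathcal G_0$.

A \emph{point} is a pair $(a,c)\in A\times C$, and its atom is $a$. A
\emph{symbol} is a formal expression $t(\bar x)$, where $\bar x$ is a
tuple of distinct points whose tuple of atoms lies in the sort of $t$. The
group $H$ acts on points by $h(a,c)=(ha,c)$, and on symbols by
$h\cdot t(\bar x)=t(h\bar x)$.

A \emph{placement} of a finite set of points is an injection $\theta$ of
it into $J$ which preserves atoms. It turns a symbol $z=t(\bar x)$ on
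these points into the name $z^\theta=t[\theta\bar x]$. For $\delta<\kappa$
it also gives a condition $p(\theta,\delta)$, defined by
$$\theta(a,c)\mapsto c\res\delta,\qquad
i\mapsto c_i\res\delta\quad(i\in E_0).$$

Let $\varphi$ be one of the formulae ``$u\in\dot Y$'', ``$u=v$'' or
``$R(\bar u)$ holds in $\dot Y$''. For symbols $\bar z$, we say that
$\varphi(\bar z)$ is \emph{secured} if
$$p(\theta,\delta)\Vdash\varphi(\bar z^{\,\theta})$$
for some $\delta$ and some placement $\theta$ of a finite set containing
the points of $\bar z$.

\begin{prop}\label{prop:secured}
Given finitely many secured statements, there is $\delta$ such that
$p(\theta,\delta)$ forces them all, for every placement $\theta$ defined
on their points. Secured statements are preserved by $H$.
\end{prop}

\begin{pf}
By Prop.~\ref{prop:restrict}, a placement witnessing a statement can be
restricted to the points of that statement. Two placements of these points
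differ by a permutation which preserves each fibre and fixes $E_0$. So the
same $\delta$ works for both. Extending $\theta$ or increasing $\delta$
strengthens the condition. This proves the first claim.

For the second, let $\pi\in\mathcal G_0$ satisfy $\bar\pi=h$. Then
$\theta'=\pi\theta h^{-1}$ is a placement, with
$p(\theta',\delta)=\pi p(\theta,\delta)$ and
$(hz)^{\theta'}=\pi(z^\theta)$. We conclude because $\pi\dot Y=\dot Y$.
\end{pf}

It follows that secured equality is an equivalence relation, and that it
is compatible with the other secured statements. Let $Z$ be the set of
classes of those symbols whose membership in $\dot Y$ is secured. The
facts of $Z$ are the secured ones. The group $H$ acts on $Z$ by
automorphisms, and stabilisers are open since a symbol mentions finitely
many atoms.

The definition of $Z$ and of the action uses only $C$, the $c_i$ for
$i\in E_0$, and sets in $V$. It does not use the partition of $C$ into the
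$C_a$. Therefore \emph{$Z$ and the action belong to $N$}.

\begin{prop}\label{prop:Z}
The structure $Z$ is an instance, and it has an $H$-invariant solution
in $N$.
\end{prop}

\begin{pf}
Suppose that an obstruction maps to $Z$. Choose a symbol for the image of
each of its elements. Take $\delta$ from Prop.~\ref{prop:secured} for the
finitely many memberships and facts involved. By genericity, there is a
placement $\theta$ such that $c_{\theta(a,c)}$ extends $c\res\delta$ for
each point $(a,c)$ involved. Then $p(\theta,\delta)\in\gen$. Evaluating
the names $z^\theta$ at $\gen$ maps the obstruction to $Y$, which is
impossible.

Since $N$ satisfies $\BPI$, it remains to show that $Z$ is approximable
modulo orbits. A finite set of clauses involves a finite set of terms and
a finite set $C_0\subseteq C$. Let $Z_0$ be the substructure given by all
symbols built from these terms and from points in $A\times C_0$. It is
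$H$-invariant. Once $C_0$ is numbered, the secured statements about these
symbols form a subset of a ground model set of size less than $\kappa$.
This subset is in $N$, hence in $V$ by Prop.~\ref{prop:small}. So $Z_0$ is
equivariantly isomorphic to an $H$-instance in $V$, and the latter has an
invariant solution.
\end{pf}

\subsection{Folding the solution back}

\begin{prop}\label{prop:fold}
The instance $Y$ has a solution in $M$.
\end{prop}

\begin{pf}
For $j\in J$, let $x_j$ be the point $(\at(j),c_j)$. The conditions given
by the placement $x_j\mapsto j$ belong to $\gen$. By
Prop.~\ref{prop:secured}, a secured statement about symbols
$t(x_{\bar\jmath})$ is thus true of the sets $t[\bar\jmath]^{\gen}$. The
converse holds by the forcing theorem and Prop.~\ref{prop:restrict}. Every
element of $Y$ has the form $t[\bar\jmath]^{\gen}$. So
$$t[\bar\jmath]^{\gen}\mapsto\text{the class of }t(x_{\bar\jmath})$$
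is a well-defined homomorphism from $Y$ to $Z$ in $V[\gen]$. The solution
of Prop.~\ref{prop:Z} pulls back to a solution $s'$ of $Y$. The
homomorphism need not be in $M$, but we show that $s'$ is.

Let $s\in N$ be the set of pairs $(U,\bar z)$ where $\bar z$ is a tuple of
symbols whose classes lie in $Z$ and satisfy $U$. Let $\dot s$ be a name
for it which is hereditarily symmetric for $N$. Take $p_1\in\gen$ forcing
that $\dot s$ is $H$-invariant, and a support $E_1$ of $\dot s$ containing
$E_0\cup\dom(p_1)$. Write $\dot x_j$ for the canonical name of $x_j$.

Define $\dot s'$ as the set of pairs consisting of a condition $p\le p_1$
and the canonical name for
$(U,t_1[\bar\jmath_1],\dots,t_m[\bar\jmath_m])$, where
\begin{equation}\label{eq:name}
p\Vdash\bigl(U,t_1(\dot x_{\bar\jmath_1}),\dots,
t_m(\dot x_{\bar\jmath_m})\bigr)\in\dot s.
\end{equation}
Its value at $\gen$ is $s'$.

Let $\pi\in\mathcal G$ fix $E_1$ pointwise, and put $h=\bar\pi\in H$. In
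\eqref{eq:name}, terms and atoms occur as check names. So $\pi\dot x_j$
names $(\at(j),c_{\pi j})$, which is $h^{-1}x_{\pi j}$. Now $\pi$ fixes
$\dot s$ and $p_1$, and $p_1$ forces that $\dot s$ is invariant under $h$.
Applying $\pi$ to \eqref{eq:name} therefore gives \eqref{eq:name} for
$\pi p$ and the tuples $\pi\bar\jmath_k$. Since
$\pi(t[\bar\jmath])=t[\pi\bar\jmath]$, the set $E_1$ supports $\dot s'$.
The names occurring in $\dot s'$ are hereditarily symmetric, so $s'\in M$.
\end{pf}

Putting these together gives the first half of the correspondence.

\begin{theorem}[$\ZFC$]\label{thm:transfer}
For every permutation group $G$ and every ordinal $\lambda$, there is a
symmetric extension $M\models\ZF$ such that:
\begin{enumerate}
\item $M$ has the same reals and the same $V_\lambda$ as the ground model,
and $V_\lambda$ is well-orderable in $M$;
\item a local principle holds in $M$ iff $G$ virtually solves it.
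\end{enumerate}
\end{theorem}

\begin{pf}
The first item follows from Prop.~\ref{prop:small}, by induction on rank.
In particular $M$ has no new local principles, since these are coded by
reals. If $G$ virtually solves $P$, then $P$ holds by
Prop.~\ref{prop:fold}. Otherwise $A$ contains a $G$-instance with no
solution invariant under an open subgroup. By Prop.~\ref{prop:small}, its
image under $a\mapsto C_a$ belongs to $M$ and has no solution there. The
image is an instance because obstructions are finite.
\end{pf}

\section{From a model to a group}
\label{sec:extract}

We return to $\ZFA$, without choice. We assume the local principle $P$,
and fix an instance $X$ of a local principle $Q$. Items and diagrams refer
to the signature of $P$.

One might try to obtain a group as the automorphism group of a saturated
elementary extension of $X$. This can lose $P$. For example, long odd
cycles converge to a line, which is bipartite, and whose shift preserves
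no $2$-colouring. We shall instead keep only those finite patterns of
symmetry which occur in $X$ up to a very fine colouring.

\subsection{A tower of colourings}

The instances of $P$ whose domain is a quotient of $\N\times X^*$ form a
set. Applying $P$ to their disjoint union, we fix a function $\sigma$
giving a solution of each. This is the only use of $P$.

A function $\chi$ on $X^*$ is \emph{coherent} if
$\chi(\bar a)=\chi(\bar b)$ implies that $\bar a\mapsto\bar b$ is a
well-defined partial injection which preserves $\chi$ on all tuples from
its domain. We define coherent colourings $\chi_\alpha$ for
$\alpha<\omega_1$, with pure sets as values. We write $\Pi_\alpha$ for the
pseudogroup of finite partial injections of $X$ which preserve
$\chi_\alpha$.

The colour $\chi_0(\bar a)$ records the length of $\bar a$, and the
equalities and facts holding between its entries, listed by position. At a
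limit stage we take the sequence of the earlier colours.

Suppose that $\chi_\alpha$ is given. The \emph{shape} of an item, or of an
output statement on tokens, is what remains after erasing its entries in
$X$. By coherence, $\Pi_\alpha\Delta$ consists of the items which agree
with some item of $\Delta$ in shape and in the colour of their tuple of
entries. So $\pres{\Pi_\alpha\Delta}_X$ depends only on the finite set $d$
of these pairs of a shape and a colour. We denote it by $Z_d$. Note that
$d$ is a pure set.

The colour $\chi_{\alpha+1}(\bar a)$ records the following, for each tuple
$\bar b$ obtained from $\bar a$ by selecting a list of positions:
\begin{itemize}
\item the colour $\chi_\alpha(\bar b)$;
\item the set of colours $\chi_\alpha(\bar bx)$ for $x\in X$;
\item the set of pairs $(d,u)$ such that $Z_d$ is an instance, and
$\sigma(Z_d)$ satisfies the output statement with shape $u$ and entries
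$\bar b$.
\end{itemize}
Each $\chi_\alpha$ is coherent and refines the earlier ones. A successor
step raises ranks by a finite amount. So $\chi_\alpha$ takes its values in
$V_{\omega\cdot(\alpha+2)}$, and $\omega\cdot(\alpha+2)$ is countable.

\subsection{Finite systems}

A \emph{system} is a triple $(F,\Pi,\Phi)$, where $F$ is a finite subset
of $\N$, $\Pi$ is a pseudogroup on $F$, and $\Phi$ is a finite set of
atomic statements over $F$ in the input signature of $Q$. Systems are
ordered by inclusion in each component.

A system is \emph{realised at level $\alpha$} if some injection of $F$
into $X$ makes $\Phi$ true and carries $\Pi$ into $\Pi_\alpha$. Let
$\mathcal S_\alpha$ be the set of such systems. It contains the system
with $F$ empty.

The sets $\mathcal S_\alpha$ decrease, and there are only countably many
systems. Since $\omega_1$ does not inject into $\N$, there is
$\beta<\omega_1$ with
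$$\mathcal S_\beta=\mathcal S_{\beta+1}.$$
We call this set $\mathcal S$. The point of the equality is that we may
start from a realisation at level $\beta+1$, and need only realise an
extension at level $\beta$.

\begin{prop}\label{prop:extend}
Suppose that $X$ is not approximable modulo any $c:X^*\to V_\gamma$ with
$\gamma<\omega_1$. Let $(F,\Pi,\Phi)\in\mathcal S$. Each of the following
requirements is met by some extension $(F',\Pi',\Phi')\in\mathcal S$.
\begin{enumerate}
\item Given $\pi\in\Pi$ and $x\in F$, some extension of $\pi$ in $\Pi'$ is
defined at $x$.
\item A given $\Pi$-unsolvable diagram $\Delta$ over $F$ is
$\Pi'$-obstructed.
\item The structure $(F',\Phi')$ has no solution for $Q$ which is
invariant under the maps in $\Pi'$ extending the identity of $F$.
\end{enumerate}
\end{prop}

\begin{pf}
Realise the system at level $\beta+1$, and identify $F$ with its image in
$X$. In each case we find a finite $F'$ with $F\subseteq F'\subseteq X$,
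and let $\Pi'$ be the set of all maps of $\Pi_\beta$ within $F'$. After
naming the new points by fresh integers, we have an extension in
$\mathcal S_\beta$. In the first two cases $\Phi'=\Phi$.

1) Let $\bar a$ list the domain of $\pi$. Since $\bar a$ and $\pi\bar a$
have the same $\chi_{\beta+1}$-colour, there is $y\in X$ with
$\chi_\beta(\bar ax)=\chi_\beta((\pi\bar a)y)$. Add $y$ to $F$.

2) Suppose that $Z=\pres{\Pi_\beta\Delta}_X$ is an instance. Pull
$\sigma(Z)$ back along the homomorphism $\pres{\Delta}_F\to Z$. The value
it gives to an output statement is determined by the shape of the
statement and the $\chi_{\beta+1}$-colour of its entries. The maps in
$\Pi$ preserve both. This contradicts the unsolvability of $\Delta$.

So an obstruction maps to $Z$. This is witnessed by finitely many tokens
and finitely many items of $\Pi_\beta\Delta$. Add their entries to $F$.

3) Let $\bar a$ list $F$, and put $c(\bar x)=\chi_\beta(\bar a\bar x)$. By
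hypothesis, a finite set of clauses of $X$ is unsatisfiable modulo $c$.
Add to $F$ the elements used to instantiate the rules, and add to $\Phi$
the premises. If $\bar x$ and $\bar y$ are tuples from $F'$ with
$c(\bar x)=c(\bar y)$, then $\bar a\bar x\mapsto\bar a\bar y$ belongs to
$\Pi'$ and extends the identity of $F$. So an invariant solution would
satisfy these clauses modulo $c$.
\end{pf}

\subsection{The limit group}

Meeting all these requirements gives the second half of the
correspondence.

\begin{theorem}[$\ZFA$]\label{thm:extract}
Assume $P$, and let $X$ be an instance of $Q$. If $P\crit Q$, then $X$ is
approximable modulo some function $c:X^*\to V_\gamma$ with
$\gamma<\omega_1$.
\end{theorem}

\begin{pf}
Suppose that there is no such $c$. We build an increasing sequence of
systems $(F_n,\Pi^n,\Phi_n)$ in $\mathcal S$.

Each system raises countably many requirements of the kinds in
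Prop.~\ref{prop:extend}. A requirement raised at one stage can be met at
any later stage, and stays met. For the second kind, this is because
unsolvability and obstruction persist. For the third, it is because a map
extending the identity of a larger set extends that of $F_n$. By the usual
bookkeeping we meet all the requirements. No choice is needed, since
systems come with an enumeration.

Let $A$, $\Pi$ and $\Phi$ be the three unions. Let $G$ be the group of
permutations of $A$ whose finite restrictions all lie in $\Pi$. By the
first kind of requirement and a back-and-forth argument, every member of
$\Pi$ extends to an element of $G$. Letting $G$ fix $\N\setminus A$
pointwise, we get a closed subgroup of $\Sym(\N)$.

A $\Pi$-unsolvable diagram is $\Pi^n$-unsolvable for some $n$. By the
second kind of requirement, it is $\Pi$-obstructed. So $G$ solves $P$, by
Prop.~\ref{prop:diagram}.

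Let $Y$ be the structure on $A$ whose facts are the $G$-translates of the
members of $\Phi$. A finite part of $Y$ lies in some $F_n$, with facts
that are images of members of $\Phi_n$ under $\Pi^n$. A realisation of the
$n$th system maps this part homomorphically to $X$, because $\chi_0$
records facts. So $Y$ is a countable $G$-instance of $Q$.

By the third kind of requirement, $Y$ has no $G_{F_n}$-invariant solution,
for any $n$. Every open subgroup contains some $G_{F_n}$. Hence $G$ does
not virtually solve $Q$, contradicting $P\crit Q$.
\end{pf}

\section{The implications between local principles}
\label{sec:impl}

\subsection{The general case}

When we speak of provability, the signatures, obstructions and rules of a
local principle are assumed to be recursive. The principle is then a
single sentence.

\begin{theorem}\label{thm:main}
For local principles $P$ and $Q$, the following are equivalent:
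\begin{enumerate}
\item $\ZF$ proves $P\crit Q$;
\item $\ZFA+\LOW+P$ proves $Q$;
\item $\ZF+\LOW+P$ proves $Q$;
\item $\ZF+\text{``$V_{\omega_1}$ is well-orderable''}+P$ proves $Q$.
\end{enumerate}
\end{theorem}

\begin{pf}
Assume 1) and argue in the theory of 2). The statement $P\crit Q$ concerns
pure sets, so it holds. Given an instance $X$ of $Q$, take $c$ from
Th.~\ref{thm:extract}. The clauses of $X$ modulo $c$ are approximable, and
their variables $(U,c(\bar x))$ lie in some $V_\alpha$ with
$\alpha<\omega_1$. By $\LOW$ they are satisfiable, and a satisfying
assignment gives a solution of $X$.

The implications from 2) to 3) and from 3) to 4) are immediate.

Assume 4) and argue in $\ZFC$. If $P\crit Q$ fails, then
Th.~\ref{thm:transfer} with $\lambda=\omega_1$ gives a symmetric extension
satisfying the theory of 4) and the negation of $Q$. This is impossible,
so $\ZFC$ proves $P\crit Q$. As this statement is $\Pi^1_1$, it is
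absolute between $L$ and $V$, and $\ZF$ proves it.
\end{pf}

So whatever method separates $P$ from $Q$ in the presence of $\LOW$, the
separation can also be obtained from a group acting on countably many
atoms. It can then be made to occur above any prescribed rank.

\subsection{Finite templates and the Boolean Prime Ideal Theorem}

For a conclusion of the form $\K(D)$, the problem of countable rank left
by Th.~\ref{thm:extract} is itself an instance of $\K(D)$. This allows us
to dispense with $\LOW$.

\begin{theorem}\label{thm:atoms}
For a local principle $P$ and a finite structure $D$, the following are
equivalent:
\begin{enumerate}
\item $\ZF+P$ proves $\K(D)$;
\item $\ZFA+P$ proves $\K(D)$;
\item $\ZF$ proves $P\crit\K(D)$, and $\ZF+P$ proves $\K(D)$ for
structures in $V_{\omega_1}$.
\end{enumerate}
In particular, a local principle implies $\BPI$ in $\ZF$ iff it implies
$\BPI$ in $\ZFA$.
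\end{theorem}

\begin{pf}
Clearly 2) implies 1), and 1) implies 3) by Th.~\ref{thm:main}. Assume 3)
and argue in $\ZFA+P$. A solution of a pure instance is pure, so the pure
sets satisfy $\ZF+P$. Hence both statements in 3) hold.

Given an instance $X$ of $\K(D)$, take $c$ from Th.~\ref{thm:extract}. Let
$X'$ be the image of $X$ under $x\mapsto c(x)$, with the images of the
facts of $X$ as facts. Output symbols are unary, so the clauses of $X'$
are those of $X$ modulo $c$. Thus every finite substructure of $X'$ maps
to $D$. As $X'\in V_{\omega_1}$, it maps to $D$, and so does $X$.

For the last claim, take for $D$ the two-element set with all its ternary
relations. Then $\K(D)$ is compactness for clauses of length three, which
is equivalent to $\BPI$ in both theories.
\end{pf}

For a hypothesis of the form $\K(D)$, counterexamples can be combined.

\begin{prop}\label{prop:product}
A countable product of groups solving $\K(D)$, acting on the disjoint
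union of their domains, solves $\K(D)$. (Here we assume choice.)
\end{prop}

\begin{pf}
Let $Z$ be a $G_1\times G_2$-instance. A $G_1$-invariant solution shows
that the quotient $Z/G_1$ maps to $D$. So $Z/G_1$ is a $G_2$-instance, and
an invariant solution of it pulls back to an invariant solution of $Z$.
This handles finite products. In a countable product, an open subgroup
contains all but finitely many factors. So the product acts on the orbits
of finitely many elements through a finite subproduct.
\end{pf}

\begin{theorem}[$\ZFC$]\label{thm:product}
Let $D$ be finite and let $Q$ be local. Then $\K(D)\crit Q$ iff every
closed subgroup of $\Sym(\N)$ solving $\K(D)$ solves $Q$. Moreover, given
countably many local principles, there is a single symmetric extension
satisfying $\ZF+\K(D)$ in which each of them, say $Q$, holds iff
$\K(D)\crit Q$.
\end{theorem}

\begin{pf}
Suppose that $G$ solves $\K(D)$ but not $Q$. By Prop.~\ref{prop:product},
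$G^{\N}$ solves $\K(D)$. Each of its open subgroups contains a whole
factor. Acting through the projection onto that factor, the subgroup fails
to solve $Q$. So $\K(D)\crit Q$ fails. The converse is trivial.

For the second claim, choose such a group for each listed $Q$ for which
$\K(D)\crit Q$ fails. Take the product of infinitely many copies of each
chosen group. It is closed and solves $\K(D)$. Among the listed
principles, it virtually solves exactly those $Q$ with $\K(D)\crit Q$. Now
apply Th.~\ref{thm:transfer}.
\end{pf}

\subsection{Relation to linear programming}

We finish by computing the criterion in one case. A homomorphism
$D^n\to D'$ is \emph{symmetric} if it is invariant under permutations of
its arguments. The existence of one for every $n$ characterises the
templates which are solved by the basic linear programming
relaxation~\cite{BBKO}. The rounding step below is the usual one from that
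setting.

\begin{theorem}[$\ZFC$]\label{thm:hb}
We have $\HB\crit\K(D,D')$ iff there is a symmetric homomorphism
$D^n\to D'$ for every $n\ge1$.
\end{theorem}

\begin{pf}
Suppose that there is none of arity $n$. The compact group
$\Sym(n)^{\N}$ solves $\HB$, by averaging valuations. Each open subgroup
contains a factor, and acts through it on $D^n$ by permuting coordinates.
Now $D^n$ is an instance, and an invariant solution would be a symmetric
homomorphism.

Conversely, let $G$ solve $\HB$ and let $X$ be a $G$-instance of
$\K(D,D')$. The homomorphisms $f:X\to D$ form a non-empty compact space.
Its algebra of clopen sets is a $G$-instance of $\HB$, so it carries an
invariant finitely additive probability measure.

Fix a finite substructure of $X$. For each of its elements $x$, the
distribution of $f(x)$ depends only on the orbit of $x$. For each of its
facts $R(\bar x)$, the distribution of $f(\bar x)$ is concentrated on
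$R^D$ and has the former distributions as marginals. These conditions form
a finite rational linear system with a non-negative solution. So the
system has a non-negative rational solution, with some common denominator
$n$.

Each orbit now receives a multiset of $n$ elements of $D$. Each fact
receives $n$ tuples of $R^D$ whose coordinates give the corresponding
multisets. Applying a symmetric homomorphism $D^n\to D'$ to the multisets,
we map the finite substructure to $D'$, constantly on orbits. So $X$ is
approximable modulo orbits.
\end{pf}

Larrauri~\cite{Larrauri} proved that it is undecidable whether the basic
linear programming relaxation solves a given pair $(D,D')$. Hence
$\crit$ is undecidable, already for the hypothesis $\HB$ and finite
templates as conclusions. In this it differs from Mostowski's condition
for finite choice.

\section{Further questions}

Theorem~\ref{thm:main} assumes $\LOW$, and our argument does not remove
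this assumption. By Th.~\ref{thm:atoms}, removing it for finite templates
comes down to the following question. If $\K(D)\crit\K(E)$, does $\K(D)$
imply $\K(E)$ for structures of countable rank? We also do not know
whether $\K(D)\crit\K(E)$ is decidable from $D$ and $E$.

The models of Section~\ref{sec:transfer} have finite supports, and we make
no claim about dependent choice in them. It would be interesting to know
whether dependent choice, the other main instance of $\GDC$, creates new
implications between local principles.

Finally, all our proofs are classical. Prop.~\ref{prop:diagram} expresses
solvability by finite diagrams, which suggests looking for an
intuitionistic version of Th.~\ref{thm:extract} for the corresponding
instances of generalised bar induction.

\end{document}
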